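\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Circle maps with logarithmic singularities]
{A short proof of exponential mixing for circle maps with
logarithmic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a family of circle maps with critical points and logarithmic
singularities, Takahasi obtained an invariant probability measure
equivalent to Lebesgue measure, exponential decay of correlations, and
a central limit theorem with positive variance for all nonconstant
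H\"older observables. We prove these results by inducing for a single
bound period and then arguing by induction on time. No Markov
construction, large deviation estimate or spectral theory is needed,
and no recurrence condition is imposed on the critical orbits.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Phi$ be a $C^2$ function on $S^1=\mathbb R/\mathbb Z$ which
vanishes somewhere, and suppose that $\Phi$ and $\Phi'$ have only
simple zeros. For real $a$ and $L$, consider
\[
f=f_{a,L}\colon x\mapsto x+a+L\ln|\Phi(x)| \pmod 1 .
\]
This map has a critical set $C=\{f'=0\}$, and is undefined on the
singular set $S=\{\Phi=0\}$. For large $|L|$, Takahasi and Wang
\cite{TW} found a set $\Delta(L)$ of values of $a$, of positive
measure, for which
\begin{equation}\label{TW}
|(f^n)'(fc)|\ge |L|^{\lambda n}\qquad(c\in C,\ n\ge1),
\end{equation}
where $\lambda=10^{-3}$. The family arises as a singular limit of
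return maps of periodically forced differential equations. Its
statistical properties for $a\in\Delta(L)$ were established by Takahasi
\cite{T}. Our purpose is to give a simpler proof of the two main
theorems of that paper.

\subsection{Statements of the results}
We fix a large number $\Lambda$, depending only on $\Phi$, and assume
that the critical orbits avoid $S$ and that
\begin{equation}\tag{CE}\label{CE}
|L|\ge\Lambda^3,\qquad
|(f^n)'(fc)|\ge\Lambda^{3n}\quad(c\in C,\ n\ge1).
\end{equation}
By \eqref{TW}, which is condition (G2) of \cite{T}, this holds for all
large $|L|$ and every $a\in\Delta(L)$. The other standing assumptions
of \cite{T} will not be used. For $\eta\in(0,1]$, let $\|\varphi\|_{C^\eta}$
be the sum of $\sup|\varphi|$ and the $\eta$-H\"older constant of
$\varphi$.

\begin{theorema}
If $f$ satisfies \eqref{CE}, then it has a unique absolutely continuous
invariant probability measure $\mu$. This measure is mixing and has
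density at least $1/2$; in particular it is ergodic and equivalent to
Lebesgue measure. Moreover:
\smallskip

\noindent{\rm (1)} there is $K=K(\Phi)$ such that for all
$\eta\in(0,1]$, $\varphi\in C^\eta(S^1)$, $\psi\in L^\infty(\mu)$ and
$n\ge0$,
\[
\left|\int\varphi\,(\psi\circ f^n)\,d\mu
-\int\varphi\,d\mu\int\psi\,d\mu\right|
\le K\,2^{-\eta n}\|\varphi\|_{C^\eta}\|\psi\|_\infty;
\]

\noindent{\rm (2)} if $\phi$ is H\"older continuous and
$\int\phi\,d\mu=0$, then $n^{-1/2}\sum_{i=0}^{n-1}\phi\circ f^i$
converges in distribution, with respect to $\mu$, to the centered
normal law of variance
\[
\sigma^2=\lim_{n\to\infty}\frac1n
\int\Big(\sum_{i=0}^{n-1}\phi\circ f^i\Big)^2d\mu .
\]
\end{theorema}

\begin{remark}
In the preprint \cite{T}, (1) is printed with $f^n$ acting on the
H\"older function. This is a misprint. By the uniform boundedness
principle it would force
$\|\varphi\circ f^n-\int\varphi\,d\mu\|_{L^1(\mu)}\to0$, whereas this
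norm does not depend on $n$. The order above is that of Young's theorem
\cite{Y2}, from which \cite{T} deduces (1).
\end{remark}

The proof in \cite{T}, like that of \cite{DHL} for power-law
singularities, builds an induced Markov map, bounds its return time by
a large deviation argument, and applies \cite{Y2}. A lighter method
goes back to Young \cite{Y1}. It was developed for maps with critical
and singular points by Ara\'ujo, Luzzatto and Viana \cite{ALV} and by
Luzzatto and Melbourne \cite{LM}, whose work is the closest to ours.
There the induced map is not Markov. It is studied on functions of
bounded variation through Rychlik's spectral theory \cite{R}, and decay
of correlations is recovered by operator renewal theory \cite{S,MT}.
Those papers treat finitely many branches and power-law singularities,
under a recurrence condition, and the decay theorems of \cite{LM} take
mixing as a hypothesis. They do not cover $f_{a,L}$, but we borrow from
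them the use of bounded variation for a non-Markov induced map.

The variance in (2) vanishes exactly when $\phi$ is a \emph{coboundary},
meaning that $\phi=\psi\circ f-\psi$ a.e.\ for some $\psi\in L^2(\mu)$.
The second theorem excludes this for nonzero $\phi$.

\begin{theoremb}
If $f$ satisfies \eqref{CE}, then the only H\"older continuous
coboundary is $\phi\equiv0$.
\end{theoremb}

Our proof of Theorem A rests on two observations. First, $1/f'$ is $C^1$
across $S$, so the singularities cost nothing in estimates of
variation, and we need to induce only near $C$. Second, one bound period
turns any function of bounded variation into a constant plus a function
of much smaller variation. The renewal argument then reduces to a short
induction, which gives the measure, mixing and the rate of mixing
together. Beyond elementary analysis, we quote only Gordin's central
limit theorem.

For Theorem B we show that a solution $\psi$ oscillates little on every
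short interval. The last step is that of \cite{T}: near $S$ there are
arbitrarily short intervals which $f$ stretches around the circle, and
so $\psi$ is constant.

Section 2 contains the estimates near the critical set. In Section 3 we
turn them into an inequality for variations, and in Section 4 we carry
out the induction and prove both theorems. We do not discuss the entropy
formula in the last section of \cite{T}.

\section{Estimates near the critical set}
Conjugating by $x\mapsto-x$ if necessary, we assume $L>0$. The letter
$K$ denotes positive constants which depend only on $\Phi$, and not on
$\Lambda$. We take $\Lambda$ large compared with finitely many of them.
Lebesgue measure is written $|\cdot|$, and $d_C$ is the distance to $C$.

\subsection{Elementary facts}
\begin{lemma}\label{elem}
There is $\kappa=\kappa(\Phi)>0$ such that for all large $L$, distinct
points of $C\cup S$ are more than $2\kappa$ apart, and:
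\smallskip

\noindent{\rm (a)} $g=1/f'$ extends to a $C^1$ function on
$S^1\setminus C$ whose zero set is $S$, and
$|g|+d_C|g'|\le K/(Ld_C)$;

\noindent{\rm (b)} $|f'|\le KLd_C$ on $\{d_C\le\kappa\}$. Consequently
$1/d_C\le K(1+L|g|)$ on $S^1\setminus C$.
\end{lemma}

\begin{proof}
With $v=\Phi'+\Phi/L$ we have
\[
g=\frac{\Phi}{Lv},\qquad g'=\frac{\Phi'v-\Phi v'}{Lv^2}.
\]
As $L\to\infty$, $v$ converges in $C^1$ to $\Phi'$, whose zeros are
simple and lie outside $S$. So for large $L$ the set $C=\{v=0\}$
consists of one point near each zero of $\Phi'$, and
$K^{-1}d_C\le|v|\le Kd_C$. All the assertions follow.
\end{proof}

\subsection{Bound periods}
We use a version of the bound periods of Benedicks and Carleson
\cite{BC}. For $c\in C$ put
\[
E_n=|(f^n)'(fc)|\quad(n\ge0),\qquad
r_n=\min_{1\le i\le n}\frac{\Lambda^i}{LE_{i-1}}\quad(n\ge1).
\]
We usually omit the dependence on $c$, and write $t=|x-c|$. By
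\eqref{CE}, if $t\le r_i$ then
\begin{equation}\label{radii}
t\le\Lambda^{-2i},\qquad LE_{i-1}t^2\le\Lambda^{-i},\qquad
\frac{(LE_{i-1}t)^2}{E_i}\le\Lambda^{-i}.
\end{equation}
Let $B_0=S^1$ and $B_n=\bigcup_{c\in C}[c-r_n(c),c+r_n(c)]$ for $n\ge1$.
These sets decrease to $C$, and $B_1\subset\{d_C\le\kappa\}$. The
\emph{bound period} of $x\notin C$ is
\[
p(x)=\min\{n\ge1\colon x\notin B_n\}.
\]
In particular, $p=1$ exactly where $d_C>\Lambda/L$.

\subsection{Distortion}
Fix $c\in C$. For $i\ge1$ let $c_i=f^ic$ and $q_i(x)=g(f^ix)/g(c_i)$.
Since $|g(c_i)|=E_{i-1}/E_i$, the chain rule reads
\begin{equation}\label{chain}
\frac1{(f^n)'}=\pm\frac{g\,q_1\cdots q_{n-1}}{E_{n-1}},
\end{equation}
with a sign independent of $x$.

\begin{lemma}\label{dist}
Let $i\ge1$ and $t=|x-c|\le r_i$. Then $f^i$ is defined on the arc
$[c,x]$ and maps it homeomorphically onto an arc of length at most
$d_C(c_i)/2$. Furthermore,
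\begin{equation}\label{q}
|q_i(x)-1|+t|q_i'(x)|\le K(\Lambda^{-i}+E_it^2).
\end{equation}
If $t\le r_{i+1}$, the right-hand side is at most $2K\Lambda^{-i}$.
\end{lemma}

\begin{proof}
The last sentence follows from \eqref{radii} with $i+1$ in place of $i$.
For the rest we use induction on $i$. If the lemma holds for all $j<i$,
then, $\Lambda$ being large, $q_1,\dots,q_{i-1}$ are positive on
$[c-r_i,c+r_i]$ and their product is at least $1/2$. We use nothing else
from the induction hypothesis, so the constant in \eqref{q} does not
grow with $i$.

Positivity of $q_j(x)$ shows that $f^jx\notin S$. Hence $f^i$ is defined
on this interval, its derivative vanishes only at $c$, and by
\eqref{chain} and Lemma \ref{elem}(b),
\[
|(f^i)'x|\le KLE_{i-1}t,\qquad
\frac1{d_C(c_i)}\le K\Big(1+\frac{LE_{i-1}}{E_i}\Big).
\]
Together with \eqref{radii}, these give
\[
\frac1{d_C(c_i)}\int_{[c,x]}|(f^i)'|
\le K\Big(LE_{i-1}t^2+\frac{(LE_{i-1}t)^2}{E_i}\Big)
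\le K\Lambda^{-i}\le\frac12,
\]
which proves the first assertion. Lemma \ref{elem}(a) now yields
$|g'(f^ix)|\le K/(Ld_C(c_i)^2)$, and so
\[
|q_i'(x)|=\frac{E_i}{E_{i-1}}\,|g'(f^ix)|\,|(f^i)'x|
\le K\Big(E_i+\frac{L^2E_{i-1}^2}{E_i}\Big)t .
\]
We integrate from $c$, where $q_i=1$, and use the last inequality of
\eqref{radii} to obtain \eqref{q}.
\end{proof}

\subsection{Recovering expansion}
By Lemma \ref{dist}, $f^n$ is defined on $\{p=n\}$ except at the
finitely many points where $f^{n-1}x\in S$. The function
$G_n=1/(f^n)'=\prod_{i=0}^{n-1}g\circ f^i$ extends across these points
as a $C^1$ function, and vanishes there. Let $\Var_I$ denote total
variation on $I$.

\begin{lemma}\label{rec}
For $n\ge1$, the set $\{p=n\}$ has at most $K$ components, and on each
component $I$,
\[
\sup_I|G_n|+\Var_IG_n\le K\Lambda^{-n}.
\]
\end{lemma}

\begin{proof}
There are at most $2\#C$ components. For $n=1$, apply Lemma
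\ref{elem}(a) on $\{d_C>\Lambda/L\}$ and integrate the bound for $|g'|$.

For $n\ge2$, $I$ is given by $r_n<t\le r_{n-1}$ on one side of some
$c\in C$. Since $r_n<r_{n-1}$, we have $r_n=\Lambda^n/(LE_{n-1})$. The
expression $|q|+t|q'|$ is submultiplicative in $q$. By Lemmas
\ref{elem} and \ref{dist}, on $I$ it is at most $K/(Lt)$ for $q=g$, at
most $1+K\Lambda^{-j}$ for $q=q_j$ with $j\le n-2$, and at most
$K(1+E_{n-1}t^2)$ for $q=q_{n-1}$. Thus \eqref{chain} gives
\[
|G_n|+t|G_n'|\le\frac{K}{LE_{n-1}t}+\frac{Kt}{L}.
\]
Both $\sup_I|G_n|$ and $\int_I|G_n'|$ are therefore bounded by
$K/(LE_{n-1}r_n)+Kr_{n-1}/L\le K\Lambda^{-n}$.
\end{proof}

\section{Inducing to small variation}
Identify $S^1\setminus\{0\}$ with $X=(0,1)$. Unless another measure is
shown, integrals and the norm $\|\cdot\|_1$ refer to Lebesgue measure.
The transfer operator
\[
\cL h(y)=\sum_{fx=y}\frac{h(x)}{|f'x|}
\]
is positive, preserves integrals, does not increase $\|\cdot\|_1$, and
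satisfies $\cL((\varphi\circ f)h)=\varphi\cL h$.

Let $\Var h$ be the least total variation, on the open interval $X$, of
a version of $h$. The space $BV=\{h\colon\Var h<\infty\}$ is complete
for the norm
\[
\|h\|=\Big|\int h\Big|+\Var h .
\]
We have $|h-\int h|\le\Var h$ a.e., and hence $|h|\le\|h\|$ a.e. The aim
of this section is the following inequality, of the type introduced by
Lasota and Yorke \cite{LY}.

\begin{prop}\label{ind}
There is a countable mod $0$ partition $\cQ$ of $X$ into open intervals
such that $p$ is constant on each $\omega\in\cQ$, the map $F=f^p$ sends
$\omega$ diffeomorphically onto a subinterval of $X$, and:
\smallskip

\noindent{\rm (a)} $\displaystyle\sum_{\omega\in\cQ}2^{p(\omega)}
\Var\cL^{p(\omega)}(1_\omega h)\le\tfrac12\|h\|$ for every $h\in BV$;

\noindent{\rm (b)} $\displaystyle\sum_{n\ge2}2^n|\{p=n\}|\le\tfrac12$.
\end{prop}

We prove this in Section \ref{var}. In Section \ref{full} we draw a
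consequence which is needed only for Theorem B.

\subsection{Proof of Proposition \ref{ind}}\label{var}
Let $X_n$ be the interior of $X\cap\{p=n\}$. Remove from $X_n$ the points
at which $f^n$ is undefined or equal to $0\in S^1$. They form a
countable, relatively closed set. Let $\cQ$ consist of the components of
what remains, for all $n\ge1$.

If $\omega\in\cQ$ lies in $X_n$, then $f^n\colon\omega\to X$ has no
critical point, so it is a diffeomorphism onto an interval. The function
$\cL^n(1_\omega h)$ equals $(h|G_n|)\circ(f^n|\omega)^{-1}$ on
$f^n\omega$, and is zero elsewhere. Its variation is at most
$\Var_\omega(h|G_n|)$ plus the jumps at those endpoints of $f^n\omega$
which lie inside $X$. An endpoint of $\omega$ which is a removed point
produces no jump, because either it is sent to an endpoint of $X$, or
$G_n$ vanishes there. All other endpoints belong to $\partial X_n$,
which has at most $K$ points. By Lemma \ref{rec} and the product rule
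for variations,
\[
\sum_{\omega\subset X_n}\Var\cL^n(1_\omega h)
\le\sum_I\Var_I(h|G_n|)+K\sup_{X_n}|hG_n|
\le K\Lambda^{-n}\|h\|,
\]
where $I$ runs over the components of $X_n$. Also, for $n\ge2$ we have
$|\{p=n\}|\le|B_{n-1}|\le K\Lambda^{-2(n-1)}$. Multiplying by $2^n$ and
summing gives (a) and (b) for large $\Lambda$. \qed

\subsection{Full branches}\label{full}
\begin{cor}\label{branches}
For each $n\ge1$ there are countably many disjoint intervals
$Z\subset X$, integers $R(Z)\ge n$ and numbers $b_Z>0$ with
$\frac23\le\sum_Zb_Z\le1$, such that $f^{R(Z)}$ maps $Z$
diffeomorphically onto $X$ and its inverse $T_Z$ satisfies
$|T_Z'|\ge b_Z$.
\end{cor}

\begin{proof}
Let $\cQ_0=\{X\}$, and let $\cQ_{n+1}$ consist of the nonempty sets
$Z\cap F^{-n}\omega$ with $Z\in\cQ_n$, $\omega\in\cQ$. Each $\cQ_n$ is a
mod $0$ partition of $X$ into open intervals. On $Z\in\cQ_n$ the map
$F^n$ is a diffeomorphism $f^{R(Z)}$ into $X$, with $R(Z)\ge n$. Put
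$u_Z=\cL^{R(Z)}1_Z$ and $V_n=\sum_{Z\in\cQ_n}\Var u_Z$. Then
$\int u_Z=|Z|$ and
$u_{Z\cap F^{-n}\omega}=\cL^{p(\omega)}(1_\omega u_Z)$. Since $2^p\ge2$,
Proposition \ref{ind}(a) gives $V_{n+1}\le\frac14(1+V_n)$. As $V_0=0$,
we get $V_n\le\frac13$.

The essential infimum $b_Z$ of $u_Z$ lies between $|Z|-\Var u_Z$ and
$|Z|$, so $\frac23\le\sum b_Z\le1$. Keep those $Z$ with $b_Z>0$. For them
$F^nZ=X$ and $|T_Z'|=u_Z\ge b_Z$.
\end{proof}

\section{Convergence to the invariant density}
Both theorems will be deduced from the next statement.

\begin{prop}\label{conv}
There is a probability density $\rho$ with $\cL\rho=\rho$ such that:
\smallskip

\noindent{\rm (a)} $\|\cL^nh-\rho\int h\|_1\le12\cdot2^{-n}\|h\|$ for all
$h\in BV$ and $n\ge0$;

\noindent{\rm (b)} $\rho=\sum_{i\ge0}\cL^i(1_{B_i}w)$ for some $w\in BV$
with $w\ge\frac12$ and $\|w\|\le2$. In particular, $\rho\ge\frac12$.
\end{prop}

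Parts (a) and (b) are proved in Sections \ref{rate} and \ref{density},
and the theorems in Sections \ref{A} and \ref{B}.

\subsection{Exponential convergence}\label{rate}
Let $e_n=\cL^n1$. We show by induction on $n\ge1$ that
\begin{equation}\label{main}
\Big\|\cL^nh-e_{n-1}\int h\Big\|_1\le4\cdot2^{-n}\|h\|
\qquad\text{for all }h\in BV.
\end{equation}
For $n=1$ the left-hand side is at most $2\|h\|_1\le2\|h\|$. Let $n\ge2$.
The induction hypothesis, applied to functions of mean zero and to the
constant $1$, gives for $1\le j<n$ and $u\in BV$
\begin{equation}\label{hyp}
\Big\|\cL^j\Big(u-\int u\Big)\Big\|_1\le4\cdot2^{-j}\Var u,\qquad
\|e_j-e_{j-1}\|_1\le4\cdot2^{-j}.
\end{equation}
Write $h=\sum_{k\ge1}h_k$ with $h_k=1_{\{p=k\}}h$, and let $m_k=\int h_k$.
For $k<n$,
\[
\cL^nh_k-m_ke_{n-1}
=\cL^{n-k}(\cL^kh_k-m_k)+m_k(e_{n-k}-e_{n-1}).
\]
The last term vanishes if $k=1$, and in general \eqref{hyp} gives
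$\|e_{n-k}-e_{n-1}\|_1\le4\cdot2^{k-n}$. Applying \eqref{hyp} to the
first term as well, we obtain
\[
\|\cL^nh_k-m_ke_{n-1}\|_1\le4\cdot2^{k-n}\times
\begin{cases}
\Var\cL h_1,&k=1,\\
\Var\cL^kh_k+\|h_k\|_1,&k\ge2.
\end{cases}
\]
This also holds for $k\ge n$, since the left-hand side never exceeds
$2\|h_k\|_1$. By Proposition \ref{ind},
\[
\sum_{k\ge1}2^k\Var\cL^kh_k\le\tfrac12\|h\|,\qquad
\sum_{k\ge2}2^k\|h_k\|_1\le\tfrac12\|h\|.
\]
Summation over $k$ proves \eqref{main}.

Taking $h=1$ in \eqref{main}, we see that $e_n$ converges in $L^1$ to a
probability density $\rho=\cL\rho$, with
$\|e_{n-1}-\rho\|_1\le8\cdot2^{-n}$. This proves (a), the case $n=0$
being trivial. Since $BV$ is dense in $L^1$, it follows that
\begin{equation}\label{exact}
\cL^nh\to\rho\int h\quad\text{in $L^1$, for every }h\in L^1 .
\end{equation}

\subsection{A formula for the density}\label{density}
The operator $Ph=\sum_{k\ge1}\cL^k(1_{\{p=k\}}h)$ preserves integrals,
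and $\Var Ph\le\frac14\|h\|$ by Proposition \ref{ind}(a). It is therefore
a contraction of $\{h\in BV\colon\int h=1\}$. Its fixed point $w_0$
satisfies $\Var w_0\le\frac14(1+\Var w_0)$, so $\Var w_0\le\frac13$ and
$\frac23\le w_0\le\frac43$. Put
$\rho_0=\sum_{i\ge0}\cL^i(1_{B_i}w_0)$. We have $B_i=\{p>i\}$ mod $0$,
and $n-1\le2^n/4$ for $n\ge2$. Thus Proposition \ref{ind}(b) gives
\[
1\le\int\rho_0=1+\int(p-1)w_0\le1+\frac43\cdot\frac18=\frac76 .
\]
Moreover,
$\cL\rho_0=\sum_{i\ge1}\cL^i(1_{\{p\ge i\}}w_0)=(\rho_0-w_0)+Pw_0=\rho_0$.
By \eqref{exact}, $\rho_0=\rho\int\rho_0$. So (b) holds with
$w=w_0/\int\rho_0\ge\frac47$. \qed

\subsection{Proof of Theorem A}\label{A}
Let $d\mu=\rho\,dx$. By \eqref{exact}, $\rho$ is the only invariant
probability density. Applied to $h=1_A\rho$ for a Borel set $A$,
\eqref{exact} also shows that $\mu$ is mixing.

To prove (1), first take $\varphi\in BV$ and put
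$u_i=1_{B_i}(\varphi\circ f^i)w$. For $i\ge1$, Lemma \ref{dist} shows that
$B_i$ is a union of $2\#C$ arcs, on each of which $f^i$ is continuous
and injective. Hence $\|u_i\|\le K\|\varphi\|$ for all $i\ge0$.
Proposition \ref{conv}(b) gives $\varphi\rho=\sum_i\cL^iu_i$, and then (a)
gives
\begin{equation}\label{bv}
\Big\|\cL^n(\varphi\rho)-\rho\int\varphi\,d\mu\Big\|_1
\le\sum_{i\ge0}\Big\|\cL^{n+i}u_i-\rho\int u_i\Big\|_1
\le K2^{-n}\|\varphi\|.
\end{equation}
Now let $\varphi\in C^\eta$. Divide $X$ into $2^n$ equal intervals, and
replace $\varphi$ on each by its value at the midpoint. The resulting
function $\varphi_n$ satisfies
\[
\sup|\varphi-\varphi_n|\le2^{-\eta n}\|\varphi\|_{C^\eta},\qquad
\|\varphi_n\|\le2^{(1-\eta)n}\|\varphi\|_{C^\eta}.
\]
So the left-hand side of \eqref{bv} is at most
$K2^{-\eta n}\|\varphi\|_{C^\eta}$. Integration against $\psi$ yields (1).

For (2) we use Gordin's theorem \cite{Go} (see also \cite{V}), in the
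following form. \emph{Let $f$ be an ergodic measure-preserving
transformation of a probability space $(Y,\mathcal B,\mu)$, and let
$\phi\in L^2(\mu)$ have mean zero and satisfy
$\sum_n\|\mathbb E(\phi\,|\,f^{-n}\mathcal B)\|_{L^2(\mu)}<\infty$. Then
the limit $\sigma^2$ exists, the conclusion of {\rm(2)} holds, and
$\sigma=0$ if and only if $\phi$ is a coboundary.}

If $\phi\in C^\eta$ has mean zero, write
$\mathbb E(\phi\,|\,f^{-n}\mathcal B)=\psi_n\circ f^n$, where
$\|\psi_n\|_\infty\le\sup|\phi|$. By (1),
\[
\|\psi_n\circ f^n\|_{L^2(\mu)}^2=\int\phi\,(\psi_n\circ f^n)\,d\mu
\le K2^{-\eta n}\|\phi\|_{C^\eta}^2,
\]
so the theorem applies. \qed

\subsection{Proof of Theorem B}\label{B}
We first show that arcs shrink when they are pulled back. The idea of
deducing this from exponential mixing and a lower bound on the density
appears in \cite{PR}.

\begin{lemma}\label{shrink}
Let $U\subset X$ be an interval with $\mu(U)\le\frac12$. If $f^k$ maps an
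arc $W$ into $U$, then $|W|\le\min\{72\cdot2^{-k},\,2\mu(U)\}$.
\end{lemma}

\begin{proof}
The function $\cL^k1_W$ vanishes outside $U$, and $\|1_W\|\le3$. Hence
$\frac12|W|\le\|\cL^k1_W-|W|\rho\|_1\le36\cdot2^{-k}$. Also
$\frac12|W|\le\mu(W)\le\mu(f^{-k}U)=\mu(U)$.
\end{proof}

Suppose that $\phi\in C^\eta$ and $\phi=\psi\circ f-\psi$ a.e., with
$\psi\in L^2(\mu)$. Since $\rho\ge\frac12$, $\psi$ is Lebesgue integrable.
For $U$ as in the lemma, put
\[
\Omega(U)=\|\phi\|_{C^\eta}\sum_{k\ge1}
\min\{72\cdot2^{-k},\,2\mu(U)\}^\eta .
\]
By dominated convergence, $\Omega(U)\to0$ as $|U|\to0$. We claim that
\begin{equation}\label{osc}
|\psi(x)-\psi(y)|\le\Omega(U)\quad\text{for a.e. }(x,y)\in U\times U.
\end{equation}

As is usual in Liv\v sic regularity arguments \cite{BHN,G,T}, we compare
values of $\psi$ along inverse branches. Fix $n$, and take $Z$, $T_Z$,
$b_Z$ from Corollary \ref{branches}. For a.e.\ $x$,
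\[
\psi(x)=\psi(T_Zx)+\sum_{0\le j<R(Z)}\phi(f^jT_Zx).
\]
Lemma \ref{shrink} applies to the arc $f^jT_ZU$ with $k=R(Z)-j$. So for
any Lipschitz function $\chi$ and a.e.\ $(x,y)\in U\times U$,
\begin{align*}
\big(|\psi(x)-\psi(y)|-\Omega(U)\big)^+
&\le|\psi(T_Zx)-\psi(T_Zy)|\\
&\le|\psi-\chi|(T_Zx)+|\psi-\chi|(T_Zy)+72\cdot2^{-n}\Lip\chi .
\end{align*}
Multiply by $b_Z$, integrate over $U\times U$, and sum over $Z$. Since
$b_Z\int_U|\psi-\chi|\circ T_Z\le\int_Z|\psi-\chi|$, we obtain
\[
\frac23\iint_{U\times U}\big(|\psi(x)-\psi(y)|-\Omega(U)\big)^+dx\,dy
\le2\|\psi-\chi\|_1+72\cdot2^{-n}\Lip\chi .
\]
Letting $n\to\infty$, and then $\chi\to\psi$ in $L^1$, proves
\eqref{osc}.

On a small one-sided neighborhood of a point of $S$, a lift of $f$ is
unbounded and has no critical point. Hence there are arbitrarily short
intervals $U\subset X$ which $f$ maps diffeomorphically onto $X$. For
such $U$, \eqref{osc} and $\psi\circ f=\psi+\phi$ give
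\[
|\psi(x)-\psi(y)|\le\Omega(U)+\|\phi\|_{C^\eta}|U|^\eta
\quad\text{for a.e. }(x,y)\in X\times X .
\]
Letting $|U|\to0$ shows that $\psi$ is constant a.e. Thus $\phi=0$ a.e.,
and $\phi\equiv0$ by continuity. \qed

\end{document}
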